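# Model Theoretic Characterisations of Horn Description Logics under Signature Extension

Claude

*Autonomous unpublished manuscript*

## Abstract

A TBox which has no equivalent in a lightweight description logic may become expressible in it once fresh symbols are admitted. Piro's thesis closes by asking which $\mathcal{ALC}$-TBoxes can be expressed in $\mathcal{EL}$ in this way, and whether this is decidable. We answer both questions.

An $\mathcal{ALCI}$-TBox has a model-conservative rewriting in $\mathcal{EL}$ iff it is preserved under *covers*, and in Horn-$\mathcal{ALC}$ iff it is preserved under *tight covers*. For $\mathcal{ALC}$-TBoxes, tight covers also characterise rewritability in Horn-$\mathcal{ALCI}$. Rewritings are computable and need no fresh roles. All these rewritability problems are TOWER-complete, hence decidable but not elementary.

We also characterise the weaker notion in which only subsumptions are conserved. From $\mathcal{ALC}$ to $\mathcal{EL}$, it is coN2EXPTIME-complete.

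# 1. Introduction

## 1.1 Rewritability in Context

Lutz, Piro and Wolter [10, 11] characterised the expressive power of TBoxes in the major description logics. They used this to decide whether an $\mathcal{ALC}$-TBox is equivalent to an $\mathcal{EL}$-TBox.

Equivalence is more than a user of an $\mathcal{EL}$ reasoner needs. The TBox $\{A\sqsubseteq\exists r.\neg B\}$ has no equivalent in $\mathcal{EL}$, yet its models are exactly the reducts of the models of
$$\{A\sqsubseteq\exists r.X,\ X\sqcap B\sqsubseteq\bot\}.$$
Comparing description logics modulo fresh symbols goes back to Baader [1]. The resulting $\mathcal{ALC}$-to-$\mathcal{EL}$ problem is posed in [11, Section 7.2].

Konev, Lutz, Wolter and Zakharyaschev [7, 8] studied two notions of conservative rewritability, which we adopt. They obtained characterisations and algorithms for logics between $\mathcal{ALC}$ and $\mathcal{ALCQI}$, and they also investigated $\mathcal{EL}$ as a target. To our knowledge, neither a characterisation nor a decision procedure was known for arbitrary $\mathcal{ALC}$-TBoxes and the targets treated here. Kaminski and Cuenca Grau [6] consider a different notion of Horn rewriting, which preserves consistency with data.

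The closest model theoretic tool is the Horn simulation of Jung, Papacchini, Wolter and Zakharyaschev [5], which relates sets to points and concerns a fixed signature. Our covers are a functional variant of it. In particular, the condition (FORTH) below is theirs.

## 1.2 Contribution

The following table summarises the results.

| Notion | Source | Target | Preserved under | Complexity |
|---|---|---|---|---|
| rewriting | $\mathcal{ALC}$, $\mathcal{ALCI}$ | $\mathcal{EL}$ | covers | TOWER-complete |
| rewriting | $\mathcal{ALC}$, $\mathcal{ALCI}$ | Horn-$\mathcal{ALC}$ | tight covers | TOWER-complete |
| rewriting | $\mathcal{ALC}$ | Horn-$\mathcal{ALCI}$ | tight covers | TOWER-complete |
| subsumption rewriting | $\mathcal{ALC}$ | $\mathcal{EL}$ | covers of forests | coN2EXPTIME-complete |
| subsumption rewriting | $\mathcal{ALC}$ | Horn-$\mathcal{ALC(I)}$ | tight covers of forests | decidable, coN2EXPTIME-hard |

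Section 2 proves the characterisation of rewritability and its decidability. Section 3 proves TOWER-hardness. Section 4 treats subsumption rewritings and corrects a complexity bound of [10, 11].

## 1.3 Preliminaries

We use the notation of [11]. In particular, $\mathcal{EL}$ includes $\bot$. Signatures are finite. The source TBox $\mathcal T$ has signature $\tau$ and rank at most $n$, where $n\ge1$. Its concepts are built with $\neg,\sqcap,\exists$, the other constructors being abbreviations.

We use three standard facts [2, 11]. Concepts of rank at most $n$ are invariant under $n$-bisimulation (two-way, for $\mathcal{ALCI}$). Each $n$-bisimulation type is defined by a characteristic concept. Finally, $\mathcal{ALCI}$ with TBoxes has the finite model property and is decidable in exponential time.

Consider the following forms of inclusion, in which capital letters are concept names.

- (N1) $A_1\sqcap\dots\sqcap A_k\sqsubseteq B$ and $A_1\sqcap\dots\sqcap A_k\sqsubseteq\bot$, for $k\ge0$
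- (N2) $A\sqsubseteq\exists r.B$ and $\exists r.A\sqsubseteq B$
- (N3) $A\sqsubseteq\forall r.B$
- (N4) $A\sqsubseteq\exists r^-.B$

The normal forms of $\mathcal{EL}$, Horn-$\mathcal{ALC}$ and Horn-$\mathcal{ALCI}$ [2, 4] admit (N1)–(N2), (N1)–(N3) and (N1)–(N4), respectively. The last is also the normal form of $\mathcal{ELI}$ with $\bot$. Throughout, $\mathcal L$ is one of these three logics.

**Definition 1.1.** Let $\mathcal T'$ be an $\mathcal L$-TBox over some $\tau'\supseteq\tau$ with $\mathcal T'\models\mathcal T$.

1. $\mathcal T'$ is a *rewriting* of $\mathcal T$ if every $\tau$-model of $\mathcal T$ is the $\tau$-reduct of a model of $\mathcal T'$.
2. $\mathcal T'$ is a *subsumption rewriting* of the $\mathcal{ALC}$-TBox $\mathcal T$ if every $\mathcal{ALC}$-inclusion over $\tau$ that follows from $\mathcal T'$ follows from $\mathcal T$.

Normalisation only names subconcepts, so we may take $\mathcal T'$ in normal form.

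TOWER is the class of problems decidable in time bounded by a tower of exponentials of elementary height. Hardness refers to elementary reductions [12].

# 2. The Characterisation of Rewritable TBoxes

## 2.1 Covers

For subsets $X,Y$ of an interpretation and a possibly inverse role $r$, write $X\uparrow_rY$ if every $x\in X$ has an $r$-successor in $Y$. Write $X\downarrow_rY$ if every $y\in Y$ has an $r$-predecessor in $X$.

**Definition 2.1.** A *cover* of $\mathfrak I$ is an interpretation $\mathfrak H$ of the same signature with a map $h$ from $\Delta^{\mathfrak H}$ to the non-empty subsets of $\Delta^{\mathfrak I}$, such that for all concept names $A$ and role names $r$:

- (ATOM) $e\in A^{\mathfrak H}$ iff $h(e)\subseteq A^{\mathfrak I}$;
- (EDGE) if $(e,e')\in r^{\mathfrak H}$, then $h(e)\uparrow_rh(e')$;
- (FORTH) if $h(e)\uparrow_rY$, then $e$ has an $r$-successor $e'$ with $h(e')\subseteq Y$.

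The cover is *tight* if also

- (BACK) if $(e,e')\in r^{\mathfrak H}$, then $h(e)\downarrow_rh(e')$.

An *$\mathcal L$-cover* is a cover if $\mathcal L=\mathcal{EL}$, and a tight cover otherwise. A TBox is *preserved* under $\mathcal L$-covers if every $\mathcal L$-cover of one of its models is again a model.

**Lemma 2.2.** *Let $(\mathfrak H,h)$ be a cover of $\mathfrak I$. For every $\mathcal{EL}$-concept $C$ we have $e\in C^{\mathfrak H}$ iff $h(e)\subseteq C^{\mathfrak I}$. Hence $\mathcal{EL}$-inclusions pass from $\mathfrak I$ to $\mathfrak H$. So do inclusions (N3) if the cover is tight, and inclusions (N4) if (FORTH) also holds for inverse roles.*

*Proof.* We use induction on $C$. The case $\bot$ holds as $h(e)\neq\emptyset$. For $\exists r.D$, one direction is (EDGE), and the other is (FORTH) with $Y=D^{\mathfrak I}$. The claims on (N3) and (N4) follow directly from (BACK) and (FORTH). □

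The *power interpretation* $\mathfrak P(\mathfrak I)$ consists of the non-empty subsets of $\Delta^{\mathfrak I}$. A set $X$ satisfies $A$ iff $X\subseteq A^{\mathfrak I}$, and $(X,Y)$ is an $r$-edge iff $X\uparrow_rY$ and $X\downarrow_rY$. With $h(X)=X$, this is a tight cover. It satisfies (FORTH) for all roles and their inverses: intersect $Y$ with the set of successors of $X$. Whenever we build $\mathfrak P(\mathfrak I)$ into a cover, $h$ is the identity on it.

**Example 2.3** (adapted from [5]). Let $\mathcal T=\{\exists r.\top\sqcap\forall r.A\sqsubseteq B\}$. Take the model with edges $(a,b),(a,c),(d,c)$, in which $A=\{c\}$ and $B=\{d\}$. A single edge $(e,e')$ with $h(e)=\{a,d\}$ and $h(e')=\{c\}$ is a tight cover, and it violates $\mathcal T$.

**Theorem 2.4.** *Let $\mathcal T$ be an $\mathcal{ALCI}$-TBox. If $\mathcal L$ is Horn-$\mathcal{ALCI}$, assume that $\mathcal T$ is an $\mathcal{ALC}$-TBox. One can compute an $\mathcal L$-TBox $\mathcal T_{\mathcal L}$ without fresh roles such that the following are equivalent.*

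1. *$\mathcal T$ has a rewriting in $\mathcal L$.*
2. *$\mathcal T$ is preserved under $\mathcal L$-covers.*
3. *$\mathcal T$ is preserved under finite $\mathcal L$-covers of finite models.*
4. *$\mathcal T_{\mathcal L}\models\mathcal T$.*

*In this case $\mathcal T_{\mathcal L}$ is a rewriting of $\mathcal T$.*

We prove three lemmas under these hypotheses before turning to the theorem.

**Lemma 2.5.** *Let $\mathcal T'$ be an $\mathcal L$-TBox with $\mathcal T'\models\mathcal T$, and let $\mathfrak I'\models\mathcal T'$. Then every $\mathcal L$-cover $(\mathfrak H,h)$ of $\mathfrak I'{\restriction}\tau$ is a model of $\mathcal T$.*

*Proof.* Form the disjoint union of $\mathfrak H$ and $\mathfrak P(\mathfrak I')$, and interpret the fresh concept names by (ATOM). Let $R$ range over the fresh role names and, if $\mathcal L$ is Horn-$\mathcal{ALCI}$, also over the inverses of all role names. Make $Y\in\mathfrak P(\mathfrak I')$ an $R$-successor of $e\in\Delta^{\mathfrak H}$ whenever $h(e)\uparrow_RY$ and $h(e)\downarrow_RY$.

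The result is an $\mathcal L$-cover of $\mathfrak I'$. For Horn-$\mathcal{ALCI}$, it also satisfies (FORTH) for inverse roles. By Lemma 2.2 it is a model of $\mathcal T'$, and so of $\mathcal T$. No $\tau$-edge leaves $\mathfrak H$. A $\tau$-edge can enter $\mathfrak H$ only in the Horn-$\mathcal{ALCI}$ case, where $\mathcal T$ has no inverse roles. Hence $\mathfrak H\models\mathcal T$. □

## 2.2 The Canonical Rewriting

If $\mathcal T$ is unsatisfiable, we put $\mathcal T_{\mathcal L}=\{\top\sqsubseteq\bot\}$, and the theorem is trivial. Assume from now on that $\mathcal T$ is satisfiable.

Let $\mathrm{tp}_0(x)$ be the set of subconcepts of $\mathcal T$ that hold at $x$, counting all concept names of $\tau$ as subconcepts. Let
$$\mathrm{tp}_{k+1}(x)=\Big(\mathrm{tp}_0(x),\ \big(\{\mathrm{tp}_k(y)\mid (x,y)\in r\}\big)_{r\in\tau}\Big).$$
The recursion looks along forward edges only. The *layer* $\Theta_k$ is the finite set of values which $\mathrm{tp}_k$ takes in models of $\mathcal T$. We regard the layers as disjoint.

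For $s\in\Theta_j$ and $t\in\Theta_k$, write $s\rightsquigarrow_rt$ if some model of $\mathcal T$ has an $r$-edge $(x,y)$ with $\mathrm{tp}_j(x)=s$ and $\mathrm{tp}_k(y)=t$. Types are described by $\mathcal{ALCI}$-concepts, so the layers and $\rightsquigarrow_r$ are computable.

The interpretation $\mathfrak L$ has carrier set $\Theta_0\cup\dots\cup\Theta_{2n+1}$. A type satisfies the concept names in its $\mathrm{tp}_0$-part. The pair $(s,t)$ is an $r$-edge if $s\rightsquigarrow_rt$ and either $s\in\Theta_0$, or $s\in\Theta_{k+1}$ and $t\in\Theta_k$ for some $k$. For every element $x$ of a model of $\mathcal T$ and every $k\le2n$:

$(*)$ the $r$-successors of $\mathrm{tp}_{k+1}(x)$ in $\mathfrak L$ are exactly the types $\mathrm{tp}_k(y)$ with $(x,y)\in r$.

**Lemma 2.6.** $\mathfrak L\models\mathcal T$.

*Proof.* We show by induction that a subconcept of $\mathcal T$ holds at $t\in\Theta_k$ iff it belongs to the $\mathrm{tp}_0$-part of $t$. Only existential restrictions need an argument. Every edge of $\mathfrak L$ is realised in a model, which gives the direction from left to right. Conversely, take an element of type $t$ in a model of $\mathcal T$ and a witness $y$ for the restriction. Then $\mathrm{tp}_{\max(k-1,0)}(y)$ is a witness in $\mathfrak L$ for $\exists r.D$, and $\mathrm{tp}_0(y)$ is one for $\exists r^-.D$. □

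Introduce a fresh concept name $P_X$ for every subset $X$ of a layer of $\mathfrak L$. For $Y\subseteq\Theta_k$, let $\mathrm{pre}_rY$ consist of the elements of $\Theta_{k+1}$ with an $r$-successor in $Y$. For $X\subseteq\Theta_{k+1}$, let $\mathrm{post}_rX\subseteq\Theta_k$ be the set of $r$-successors of $X$. The TBox $\mathcal T_{\mathcal L}$ consists of the following axioms.

- (C1) For $k\le2n+1$, $X,Y\subseteq\Theta_k$ and $A\in\tau$:
$$\top\sqsubseteq P_{\Theta_k},\qquad P_\emptyset\sqsubseteq\bot,\qquad P_X\sqcap P_Y\equiv P_{X\cap Y},\qquad A\equiv P_{A^{\mathfrak L}\cap\Theta_k}.$$
- (C2) $\exists r.P_Y\equiv P_{\mathrm{pre}_rY}$, for $k\le2n$ and $Y\subseteq\Theta_k$.
- (C3) If $\mathcal L\ne\mathcal{EL}$: $P_X\sqsubseteq\forall r.P_{\mathrm{post}_rX}$, for $k\le2n$ and $X\subseteq\Theta_{k+1}$.

By $(*)$, every model of $\mathcal T$ expands to a model of $\mathcal T_{\mathcal L}$: for $X\subseteq\Theta_k$, interpret $P_X$ as $\{x\mid\mathrm{tp}_k(x)\in X\}$.

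**Lemma 2.7.** *Let $\mathfrak K\models\mathcal T_{\mathcal L}$. There is an $\mathcal L$-cover $\mathfrak H$ of $\mathfrak L$, finite if $\mathfrak K$ is finite, such that every element of $\mathfrak K{\restriction}\tau$ is two-way $n$-bisimilar to an element of $\mathfrak H$.*

*Proof.* By (C1), for all $d\in\Delta^{\mathfrak K}$ and $k\le 2n+1$ there is a non-empty $X_k(d)\subseteq\Theta_k$ such that, for $X\subseteq\Theta_k$, we have $d\in P_X^{\mathfrak K}$ iff $X_k(d)\subseteq X$. Moreover, $d\in A^{\mathfrak K}$ iff $X_k(d)\subseteq A^{\mathfrak L}$.

Let $\mathfrak H$ consist of $\mathfrak P(\mathfrak L)$ and the pairs $(d,k)$ with $1\le k\le2n+1$. We write $(d,0)$ for the element $X_0(d)$ of $\mathfrak P(\mathfrak L)$. Put $h(d,k)=X_k(d)$, and interpret concept names by (ATOM). For $(d,d')\in r^{\mathfrak K}$ and $0\le k\le2n$, add an $r$-edge from $(d,k+1)$ to $(d',k)$.

The two halves of (C2) give (EDGE) and (FORTH) at the pairs, and (C3) gives (BACK).

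For $2\le k\le2n$, the $r$-successors of $(d,k)$ are the $(d',k-1)$ with $(d,d')\in r^{\mathfrak K}$. Its $r$-predecessors are the $(d',k+1)$ with $(d',d)\in r^{\mathfrak K}$. Hence $d$ is two-way $n$-bisimilar to $(d,n+1)$. □

*Proof of Theorem 2.4.* Lemma 2.5 gives 1 ⇒ 2, and 2 ⇒ 3 is trivial. If 4 fails, some finite model of $\mathcal T_{\mathcal L}$ violates $\mathcal T$. Lemmas 2.6 and 2.7 then refute 3. If 4 holds, then $\mathcal T_{\mathcal L}$ is a rewriting, since every model of $\mathcal T$ expands to a model of it. □

# 3. Application: The $\mathcal{ALC}$-to-$\mathcal{EL}$ Rewritability Problem

**Theorem 3.1.** *In each case of Theorem 2.4, the existence of a rewriting is TOWER-complete. Hardness holds for $\mathcal{ALC}$-TBoxes with one role name and only one inclusion outside $\mathcal{EL}$.*

For hardness we first encode computations by trees which map into themselves in prescribed ways. We then show that covers can enforce such maps.

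## 3.1 Tree Systems

A *tree system* $\mathcal S=(m,\Lambda,\mathcal R)$ consists of a depth $m\ge1$, a finite set $\Lambda$ of labels, and a finite set $\mathcal R$ of *rules* $(k,\rho)$ with $0\le k<m$ and $\rho\subseteq\Lambda^m\times\Lambda^m$.

We consider finite trees in which all leaves have depth $m$ and all nodes except the root carry a label. For a leaf $v$, let $\mathrm{word}(v)\in\Lambda^m$ be the sequence of labels on its branch.

**Definition 3.2.** Such a tree is a *solution* of $\mathcal S$ if, for every rule $(k,\rho)$ and every node $u$ of depth $k$, there is a map $f$ of the subtree at $u$ into itself such that

- $f(u)=u$, and $f$ sends children of $v$ to children of $f(v)$;
- $(\mathrm{word}(v),\mathrm{word}(f(v)))\in\rho$ for every leaf $v$ below $u$.

It is a *two-sided solution* if, for every such rule and node, there is a relation $Z$ between nodes of equal depth in the subtree at $u$ such that

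- $(u,u)\in Z$;
- if $(v,v')\in Z$, every child of $v$ is related to a child of $v'$, and vice versa;
- the words of related leaves form a pair in $\rho$.

**Proposition 3.3.** *Let $P$ be a problem in TOWER. From an input $x$ one can compute in elementary time a tree system which has no solution if $x\in P$, and has a two-sided solution if $x\notin P$.*

We use nested counters, a technique due to Stockmeyer [13] which Lück [9] applied in modal team logic.

Take a deterministic machine deciding $P$. Modify it so that it starts on an empty tape, writes $x$, runs, and idles after halting. On a circular tape it is simulated by a cellular automaton with alphabet $\Gamma=\{0,\dots,g-1\}$ and update rule
$$w'(j)=\delta(w(j-1),w(j)).$$
Indeed, let a cell hold two tape squares, and let the new cell $j$ hold the updated middle two squares of the old cells $j-1$ and $j$. Let $0$ denote two blank squares and $1$ the cell with the initial head. Let $\Gamma_+$ consist of the symbols containing an accepting state.

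Put $N_0=1$ and $N_{k+1}=g^{N_k}$. Choose $q$, elementary in $|x|$, such that $N_q$ cells suffice. A number in $\mathbb Z_{N_{k+1}}$ is a string of base-$g$ digits indexed by $\mathbb Z_{N_k}$. So configurations are numbers in $\mathbb Z_{N_{q+1}}$. The run starts with the number $1$ and never reaches $0$. It contains a symbol of $\Gamma_+$ iff $x\in P$.

Let $m=q+2$. The *level* of a node is $m$ minus its depth. Nodes of level $q+1$ are *rows*. A label is a tuple $(b,l,a,c,z)\in\Gamma^3\times\{0,1\}^2$.

A node is meant to encode a number and, at the same time, to stand for the position with that number in its parent's encoding. Then $b$ is the digit at this position, $l$ the preceding digit, and $c$ the borrow for subtracting $1$. The entries $a$ and $z$ give the lowest digit of the node's own number and say whether this number is zero.

Put $c^+(v)=1$ if $c(v)=1$ and $b(v)=0$, and $c^+(v)=0$ otherwise. We say that

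- $f$ *copies* $v$ if $b(f(w))=b(w)$ for all proper descendants $w$ of $v$;
- $f$ *decrements* $v$ if, for all children $w$ of $v$, we have $b(f(w))=b(w)-c(w)\bmod g$ and $f$ copies $w$.

The rules are as follows.

**(Loc)**, at the root, a condition on the first word only. Leaves have $z=1$. If $z(v)=1$, then $c(v)=1$, and $b(v)=a(u)$ provided that the parent $u$ of $v$ is not the root.

**(Dec)**, at every inner node $u$. For every child $v$, with $v'=f(v)$:

- $f$ decrements $v$, and $l(v)=b(v')$;
- if $z(v)=0$, then $c(v)=c^+(v')$;
- if $z(v)=1$ and $u$ is not the root, then $z(u)=c^+(v')$;
- if $z(v')=1$ and $u$ is the root, then $b(v)\ne0$.

**(Rot)**, at every node of level at least $2$. For every grandchild $w$, we have $b(f(w))=b(w)$ and $f$ decrements $w$.

**(Step)**, at the root. Let $v$ be a row with $b(v)\neq0$. Then $b(f(v))\ne0$. Moreover, for every child $w$ of $v$, we have $b(w)\notin\Gamma_+$, $b(f(w))=\delta(l(w),b(w))$, and $f$ copies $w$.

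Each condition only compares labels on a branch with labels on its image. So the conditions form a tree system of elementary size.

**Lemma 3.4.** *In a solution, each node $u$ of level $k\le q+1$ can be given a value $\mathrm{val}(u)\in\mathbb Z_{N_k}$ such that:*

1. *If $k>0$, every $j\in\mathbb Z_{N_{k-1}}$ is the value of a child of $u$. For each child of value $j$, the entry $b$ is digit $j$ of $\mathrm{val}(u)$, and $c=1$ iff all lower digits are $0$.*
2. *$z(u)=1$ iff $\mathrm{val}(u)=0$.*
3. *If a map $f$ as in Definition 3.2 copies $u$, then $\mathrm{val}(f(u))=\mathrm{val}(u)$. If it decrements $u$, then $\mathrm{val}(f(u))=\mathrm{val}(u)-1$.*

*Proof.* We use induction on $k$. Leaves get the value $0$.

Let $u$ have level $k>0$. By (Dec) and item 3, the values of its children are closed under subtracting $1$. So all values occur.

Suppose that two children of $u$ have the same value $j$ and different entries $b$. Apply $j$ times the map given by (Rot) at the parent of $u$. This yields two children of one node of level $k$ which have value $0$ and different entries $b$. That contradicts item 2 and (Loc). Hence the children of $u$ determine a digit string, which we take as $\mathrm{val}(u)$.

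The claim on $c$ follows by induction on $j$, from (Loc) for $j=0$ and from (Dec) for $j>0$. Applied to a child of value $0$, (Dec) gives $z(u)=c^+(v')$ for a child $v'$ of value $N_{k-1}-1$. This proves item 2.

A map which copies or decrements $u$ copies its children, and so preserves their values. Item 3 now follows from item 1. □

*Proof of Proposition 3.3.* Suppose that there is a solution. By (Dec) at the root, all values occur among the rows, and the rows of value $1$ have $b\ne0$. By (Dec) at a row, the entry $l$ of each child is the cyclically preceding digit. So (Step) shows inductively that every configuration of the run is the value of a row with $b\neq0$, and contains no symbol of $\Gamma_+$. Thus $x\notin P$.

Conversely, let $x\notin P$. As nodes of level $k$ take the sequences $(y_{q+1},\dots,y_k)$ with $y_i\in\mathbb Z_{N_i}$, the root being the empty sequence. Let $y_{q+2}$ be the fixed number whose digit $j$ is $1$ if the configuration $j$ occurs in the run, and $0$ otherwise. Label a node ending in $y_k$ as follows:

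- $b$ and $l$ are the digits of $y_{k+1}$ at positions $y_k$ and $y_k-1$;
- $c=1$ iff the digits of $y_{k+1}$ below position $y_k$ are $0$;
- $a=y_k\bmod g$, and $z=1$ iff $y_k=0$.

Then (Loc) holds. For (Dec) at $u$, use the bijection which subtracts $1$ from the first coordinate after $u$. For (Rot), use the bijection which rotates the digits of that coordinate down by one place and subtracts $1$ from the next coordinate.

For (Step), relate two sequences if they agree except for their first coordinates $y,y'$, and either $y$ does not occur in the run or $y'$ is its successor configuration. Since $0$ does not occur in the run, this relation is total in both directions. □

## 3.2 From Tree Systems to TBoxes

Let $\Lambda$ be a set of labels and $\Sigma$ a set of *tags*. We use one role name $r$ and concept names $U_i,A_i^\ell,B_i^t$ for $i\in\{1,2\}$, $\ell\in\Lambda$ and $t\in\Sigma$. An element of $A_i^\ell$ has *$i$-label* $\ell$, and an element of $B_i^t$ has *$i$-tag* $t$.

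The $\mathcal{EL}$-TBox $\mathcal E$ consists of all inclusions

- (E1) $U_i\sqsubseteq A_i^\ell\sqcap B_i^t$;
- (E2) $A_i^\ell\sqcap A_i^{\ell'}\sqsubseteq U_i$ and $B_i^t\sqcap B_i^{t'}\sqsubseteq U_i$, for $\ell\ne\ell'$ and $t\ne t'$;
- (E3) $\exists r.U_i\sqsubseteq U_i$;
- (E4) $U_i\sqsubseteq\exists r.(U_i\sqcap B_{3-i}^t)$.

By (E2) and (E3), everything reachable from an element outside $U_i$ has at most one $i$-label and one $i$-tag.

A *letter* is a tuple $\alpha=(\ell_1,t_1,\ell_2,t_2)$. We put
$$C_\alpha=A_1^{\ell_1}\sqcap B_1^{t_1}\sqcap A_2^{\ell_2}\sqcap B_2^{t_2}.$$

Given $\mathcal S=(m,\Lambda,\mathcal R)$, take $\Sigma=\{0,1\}\cup\mathcal R$. A word of letters *calls* the rule $(k,\rho)$ if its letter at position $k+1$ has $t_1=1$ and $t_2=(k,\rho)$. Consider a word of length $m$, with label sequences $w_1,w_2\in\Lambda^m$. It is *good* if

- it calls no rule and $w_1=w_2$, or
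- its first call is to $(k,\rho)$ and $(w_1,w_2)\in\rho$.

For $|w|=m$, let $G_w$ be $\top$ if $w$ is good, and $\bot$ otherwise. For $|w|<m$, let
$$G_w=\forall r.\bigsqcup_\alpha(C_\alpha\sqcap G_{w\alpha}).$$
Finally, put $\mathcal T_{\mathcal S}=\mathcal E\cup\{G_\varepsilon\sqsubseteq U_1\sqcup U_2\}$.

**Lemma 3.5.** *If a finite cover of a model of $\mathcal T_{\mathcal S}$ violates $\mathcal T_{\mathcal S}$, then $\mathcal S$ has a solution.*

*Proof.* Let $(\mathfrak H,h)$ be such a cover of $\mathfrak I$. By Lemma 2.2 it satisfies $\mathcal E$. So some $e\in G_\varepsilon^{\mathfrak H}$ lies outside $U_1$ and $U_2$. Let $Q=U_1^{\mathfrak I}\cup U_2^{\mathfrak I}$.

*Step 1: we may assume $Q=\Delta^{\mathfrak I}$.* We show the following by downward induction on $|w|$: if $h(d)\not\subseteq Q$ and no element of $h(d)\setminus Q$ satisfies $G_w$, then $d\notin G_w^{\mathfrak H}$.

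For $|w|=m$, the premise forces $G_w=\bot$. For $|w|<m$, let $Y$ consist of $Q$ and all elements violating $\bigsqcup_\alpha(C_\alpha\sqcap G_{w\alpha})$. By (E4) and the premise, $h(d)\uparrow_rY$. So $d$ has a successor $d'$ with $h(d')\subseteq Y$. By (EDGE) and (E3), $h(d')\not\subseteq Q$.

If $d'$ satisfies $C_\alpha$, then so does all of $h(d')$. In this case no element of $h(d')\setminus Q$ satisfies $G_{w\alpha}$, and by induction neither does $d'$. Thus $d\notin G_w^{\mathfrak H}$.

Since $\mathfrak I\models\mathcal T_{\mathcal S}$, the case $w=\varepsilon$ gives $h(e)\subseteq Q$. Restrict $\mathfrak I$ to $Q$, and restrict $\mathfrak H$ to the elements $d$ with $h(d)\subseteq Q$. We obtain a model of $\mathcal E$ and a cover of it, in which $e$ still satisfies the universal concept $G_\varepsilon$.

*Step 2: independence of tags.* Let $M$ be a finite labelled tree. An *$(i;s_1,s_2)$-copy* of $M$ at an element $d$ is an edge-preserving map which sends

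- the root to $d$;
- every node with label $\ell$ into $A_i^\ell$;
- the children of the root into $B_1^{s_1}\sqcap B_2^{s_2}$, and all deeper nodes into $B_1^0\sqcap B_2^0$.

The existence of such a copy is expressed by an $\mathcal{EL}$-concept. We claim that its extension in $\mathfrak I$ does not depend on $s_{3-i}$.

If $x\in U_i^{\mathfrak I}$, then (E4) provides a path from $x$ inside $U_i$ with any prescribed $(3-i)$-tags. By (E1), all of $M$ can be mapped onto this path. If $x\notin U_i^{\mathfrak I}$, then all descendants of $x$ lie outside $U_i$. By Step 1 they lie in $U_{3-i}$, so they have all $(3-i)$-tags.

This proves the claim. By Lemma 2.2, it holds in $\mathfrak H$ as well.

*Step 3: the solution.* Every path of length $m$ from $e$ spells a unique word, and this word is good. By (E1) and (E4), $\mathfrak I$ satisfies $\top\sqsubseteq\exists r.(B_1^0\sqcap B_2^0)$. Hence so does $\mathfrak H$.

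Let $M$ be the tree of paths from $e$ of length at most $m$ along which all tags are $0$. All its leaves have depth $m$. On these paths 1-labels and 2-labels agree, and we use them to label $M$.

Let $t=(k,\rho)$ be a rule. Let $u\in M$ have depth $k$ and end in $d$, and let $M_u$ be the subtree at $u$. Consider copies at $d$ of trees with the shape of $M_u$, where $s_1\in\{0,1\}$ and $s_2\in\{0,t\}$. Each branch of a copy prolongs $u$ to a path of length $m$. Its word calls a rule only if $(s_1,s_2)=(1,t)$. In the other three cases, 1-labels and 2-labels therefore agree along the copy.

The tree $M_u$ has a $(2;0,0)$-copy at $d$. Using Step 2 and this agreement in turn, we obtain copies of the kinds
$$(2;1,0),\qquad(1;1,0),\qquad(1;1,t).$$
Relabel $M_u$ with the 2-labels found in the last copy, and call the result $M'$. For every leaf, the old and the new word, both including the labels along $u$, form a pair in $\rho$.

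By construction, $M'$ has a $(2;1,t)$-copy at $d$. In the same way as before, it has copies of the kinds
$$(2;0,t),\qquad(1;0,t),\qquad(1;0,0).$$
The last copy induces a label-preserving map from $M'$ into $M_u$. Since $M'$ and $M_u$ have the same nodes, this is the required map $f$. □

**Lemma 3.6.** *If $\mathcal S$ has a two-sided solution, then $\mathcal T_{\mathcal S}$ is not preserved under tight covers.*

*Proof.* A *route* of length $k\le m$ is a sequence $(v_1,t_1),\dots,(v_k,t_k)$, where $v_1,\dots,v_k$ descends from a child of the root of the solution and the $t_j$ are tags. The successors of a route of length less than $m$ are its extensions by one entry. The successors of a route of length $m$ are all routes of length $m$.

A pair of routes of equal length spells a word of letters. We call the pair *matched* in two cases:

- the word calls no rule, and the two routes have the same nodes;
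- the first call is to $(k,\rho)$, the first $k$ nodes agree, and all later pairs of nodes lie in the relation $Z$ for this rule and the $k$-th node (the root, if $k=0$).

Matched pairs of length $m$ spell good words. Two-sidedness gives:

$(\dagger)$ In a matched pair of length less than $m$, any successor of either route is matched with some successor of the other route, and the tag of the latter can be prescribed.

*The model.* The interpretation $\mathfrak I$ contains two copies $p^1,p^2$ of every route $p$, with $r$ the successor relation within each copy. The element $p^i$ satisfies all concept names with index $3-i$. If $p$ ends in $(v,t)$ and $v$ has label $\ell$, then $p^i$ also satisfies $A_i^\ell$ and $B_i^t$.

Further elements, called *links*, satisfy all concept names. For each matched pair $\pi=(p,p')$ we define a set $W_\pi$ of links and put
$$h(\pi)=\{p^1,p'^2\}\cup W_\pi.$$
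For pairs of length $m$, let $W_\pi=\emptyset$. For shorter $\pi$ we proceed by downward induction. Let $\pi'$ range over the matched pairs extending $\pi$ by one step, and let $\Omega=\bigcup_{\pi'}h(\pi')$. Let $D_i^t$ consist of the links in $\Omega$ and of the routes in $\Omega$ which belong to copy $i$ and end in the tag $t$.

For every $S\subseteq\Omega$ which meets all $h(\pi')$ and all $D_i^t$, put into $W_\pi$ a new link whose successor set is $S$. By $(\dagger)$, the set $\Omega$ is one such $S$.

Axioms (E1)–(E3) clearly hold in $\mathfrak I$, and (E4) holds at routes. It holds at links because their successor sets meet all $D_i^t$. Every element lies in $U_1$ or $U_2$. Hence $\mathfrak I\models\mathcal T_{\mathcal S}$.

*The cover.* Let $\mathfrak H$ consist of $\mathfrak P(\mathfrak I)$ and the matched pairs, where a pair $\pi$ of length $m$ is identified with $h(\pi)\in\mathfrak P(\mathfrak I)$. Give each shorter pair $\pi$ the successors $\pi'$, and interpret concept names by (ATOM).

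(EDGE) holds because every $S$ meets $h(\pi')$. (BACK) holds because of the link with successor set $\Omega$.

For (FORTH), let $h(\pi)\uparrow_rY$. Then $\Omega\setminus Y$ is not among the sets $S$. So $Y$ includes some $h(\pi')$, in which case we are done, or some $D_i^t$. In the latter case, $Y$ also contains a successor of the route of $\pi$ in copy $3-i$. By $(\dagger)$, this successor forms a matched pair $\pi'$ with a route in $D_i^t$. Since $W_{\pi'}\subseteq D_i^t$, we again have $h(\pi')\subseteq Y$.

By downward induction, a matched pair spelling $w$ satisfies $G_w$. So the pair of empty routes satisfies $G_\varepsilon$, but it satisfies neither $U_1$ nor $U_2$. □

*Proof of Theorem 3.1.* The TBox $\mathcal T_{\mathcal L}$ can be computed, and $\mathcal T_{\mathcal L}\models\mathcal T$ tested, in time bounded by a tower of $O(n)$ exponentials in $|\mathcal T|$. This gives the upper bound.

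For hardness, let $\mathcal S$ be the system which Proposition 3.3 assigns to $x$. Then $\mathcal T_{\mathcal S}$ is computable in elementary time. If $x\in P$, it has a rewriting in $\mathcal{EL}$, by Lemma 3.5 and Theorem 2.4. If $x\notin P$, it has no rewriting even in Horn-$\mathcal{ALCI}$, by Lemma 3.6 and Theorem 2.4. □

# 4. The Characterisation of Subsumption Rewritability

In this section $\mathcal T$ is an $\mathcal{ALC}$-TBox. The covers in Example 2.3 and Lemma 3.6 exploit shared successors. Subsumption rewritability corresponds to forbidding them.

## 4.1 Forests and Grafts

A *forest* is a disjoint union of trees, each non-root element having exactly one incoming edge.

A *graft* of $\mathfrak I$ and $\mathfrak K$ arises from $\mathfrak I\uplus(\mathfrak I\times\mathfrak K)$ by adding any set of edges of the following kind: an $r$-edge from $x$ to $(y,z)$, where $(x,y)\in r^{\mathfrak I}$ and $z\in\Delta^{\mathfrak K}$. We say that $\mathcal T$ is *preserved under grafts* if every graft of two of its models is a model. This implies preservation under binary products.

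**Theorem 4.1.** *$\mathcal T$ has a subsumption rewriting in $\mathcal L$ iff it is preserved under $\mathcal L$-covers of forests, and this is decidable. For $\mathcal L=\mathcal{EL}$, both conditions are equivalent to preservation under grafts.*

*Proof.* As before, we may assume that $\mathcal T$ is satisfiable.

*Necessity.* Let $\mathcal T'$ be a subsumption rewriting. Every $n$-bisimulation type over $\tau$ which occurs in a model of $\mathcal T$ occurs in a model of $\mathcal T'$. By taking a disjoint union, we obtain a model of $\mathcal T'$ whose $\tau$-reduct $\mathfrak I$ realises all these types. By Lemma 2.5, all $\mathcal L$-covers of $\mathfrak I$ satisfy $\mathcal T$.

Let $(\mathfrak H,h)$ be an $\mathcal L$-cover of a forest model of $\mathcal T$. We build an $\mathcal L$-cover of $\mathfrak I$. It consists of $\mathfrak P(\mathfrak I)$ and the triples $(e,g,k)$ with $k\le n$, where $g$ maps each $x\in h(e)$ to a $k$-bisimilar element of $\mathfrak I$. Such a triple is assigned the set $g(h(e))$, and for $k=0$ it is identified with this set.

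Draw an $r$-edge from $(e,g,k)$ to $(e',g',k-1)$ if $(e,e')\in r^{\mathfrak H}$ and $(g(x),g'(y))\in r^{\mathfrak I}$ for every $r$-edge $(x,y)$ from $h(e)$ to $h(e')$. Incoming edges in a forest are unique, so a suitable $g'$ exists for every $r$-successor $e'$ of $e$. Hence $(e,g,k)$ is $k$-bisimilar to $e$. Conditions (EDGE) and, where applicable, (BACK) are inherited.

For (FORTH), let $g(h(e))\uparrow_rY$. For each $x\in h(e)$, choose an $r$-successor $y'_x\in Y$ of $g(x)$, and an $r$-successor $y_x$ of $x$ which is $(k-1)$-bisimilar to $y'_x$. The $y_x$ are distinct. Take an $r$-successor $e'$ of $e$ with $h(e')\subseteq\{y_x\mid x\in h(e)\}$, and put $g'(y_x)=y'_x$.

So every element of $\mathfrak H$ is $n$-bisimilar to an element of a model of $\mathcal T$. Thus $\mathfrak H\models\mathcal T$.

*Sufficiency and decidability.* Let $\mathfrak F$ be the forest unravelling of $\mathfrak L$, which is a model of $\mathcal T$. As its $k$-th layer, take the finite set of paths through $\Theta_j,\Theta_{j-1},\dots,\Theta_k$ with $k\le j\le2n+1$. Define $\mathcal T^F_{\mathcal L}$ by (C1)–(C3), using $\mathfrak F$ and these layers.

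Let $x$ be an element of a forest model of $\mathcal T$. Its *$k$-history* is the path formed by the types $\mathrm{tp}_{k+i}$ of the $i$-th ancestors of $x$, for $i\le\min(\mathrm{depth}(x),\,2n+1-k)$, together with the connecting role names. Histories satisfy $(*)$ with respect to $\mathfrak F$. So every forest model of $\mathcal T$ expands to a model of $\mathcal T^F_{\mathcal L}$. By unravelling, $\mathcal T^F_{\mathcal L}$ is therefore a subsumption rewriting as soon as it entails $\mathcal T$.

The construction in Lemma 2.7 turns models of $\mathcal T^F_{\mathcal L}$ into $\mathcal L$-covers of $\mathfrak F$. So preservation under $\mathcal L$-covers of forests implies $\mathcal T^F_{\mathcal L}\models\mathcal T$. Both conditions of the theorem are thus equivalent to this decidable entailment.

*Grafts.* Every graft is a cover of $\mathfrak I\uplus\mathfrak K$, via $h(x)=\{x\}$ and $h(y,z)=\{y,z\}$. It is also globally bisimilar to a graft of the forest unravellings. So preservation under covers of forests implies preservation under grafts.

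Conversely, assume preservation under grafts. We show $\mathcal T^F_{\mathcal{EL}}\models\mathcal T$. Take the cover of $\mathfrak F$ which Lemma 2.7 builds from a model of $\mathcal T^F_{\mathcal{EL}}$, and let $\mathfrak A$ be its tree unravelling at some $(d,n+1)$. Up to depth $n$, the values of $h$ are finite.

For finite $X$, let $\Pi(X)$ be the power $\mathfrak F^X$, pointed at the tuple $(x)_{x\in X}$. Obtain $\mathfrak A_k$ from $\mathfrak A$ by replacing the subtree at every node $e$ of depth $k$ with the unravelling of $\Pi(h(e))$. Then $\mathfrak A_0\models\mathcal T$.

Let $e$ have depth $k<n$, and let $X=h(e)$. The $r$-successors of the point of $\Pi(X)$ are the functions $c$ which choose an $r$-successor for each $x\in X$. Such a $c$ is injective, so $(\mathfrak F^X,c)\cong\Pi(c(X))$.

Since $\mathfrak F$ is a forest, (FORTH) and (EDGE) show that every $c(X)$ equals $h(e')$ for an $r$-child $e'$ of $e$. By (EDGE), every other $r$-child has $h(e')\supsetneq c(X)$ for some $c$. Then
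$$\Pi(h(e'))\cong\Pi(c(X))\times\Pi(h(e')\setminus c(X)).$$
So the root of $\mathfrak A_{k+1}$ is bisimilar to an element of a graft of $\mathfrak A_k$ and the disjoint union of the finite powers of $\mathfrak F$. By induction, $\mathfrak A_n\models\mathcal T$. The root of $\mathfrak A_n$ is $n$-bisimilar to $d$, so $d$ satisfies every inclusion of $\mathcal T$. □

The two notions of rewriting differ. The TBox of Example 2.3 has no rewriting in any of our logics. But $\{\exists r.\top\sqsubseteq\exists r.X,\ \exists r.(X\sqcap A)\sqsubseteq B\}$ is a subsumption rewriting of it. To expand a forest model, put one child of each inner node into $X$, choosing it outside $A$ if possible.

## 4.2 Complexity

**Theorem 4.2.** *Deciding whether an $\mathcal{ALC}$-TBox has a subsumption rewriting in $\mathcal{EL}$ is coN2EXPTIME-complete. Hardness also holds for the other two targets.*

*Proof of the upper bound.* Let a graft $\mathfrak G$ of models $\mathfrak I,\mathfrak K$ violate $\mathcal T$ at $p$. Choose singletons $I_0\subseteq\Delta^{\mathfrak I}$ and $K_0\subseteq\Delta^{\mathfrak K}$ with $p\in I_0\cup(I_0\times K_0)$.

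Given $I_j$ and $K_j$ with $j<n$, select a witness for each existential subconcept of $\mathcal T$ at each element where it holds among the following: the elements of $I_j$ in $\mathfrak I$, those of $K_j$ in $\mathfrak K$, and those of $I_j\cup(I_j\times K_j)$ in $\mathfrak G$. Let $I_{j+1}$ and $K_{j+1}$ consist of the coordinates of these witnesses. The sizes $s_j=|I_j|+|K_j|$ satisfy $s_{j+1}=O(|\mathcal T|\,s_j^2)$, so they are at most doubly exponential.

Form a model from disjoint copies of $I_0,\dots,I_n$, keeping the edges between consecutive sets. Attach $(\Theta_0,\rightsquigarrow)$, with edges from each $x\in I_n$ to the types of its successors. This preserves $\mathrm{tp}_0$. Treat $\mathfrak K$ likewise, and retain the added edges from $I_j$ to $I_{j+1}\times K_{j+1}$.

By induction, the elements of $I_j\cup(I_j\times K_j)$ satisfy the same subconcepts of rank at most $n-j$ in the new graft as in $\mathfrak G$. So it suffices to guess and check a graft of doubly exponential size.

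*Proof of the lower bound.* The following problem is N2EXPTIME-complete (cf. [3, Section 6.1]). Given tiles $\Gamma$, matching relations $H,V\subseteq\Gamma^2$, a tile $\gamma_0$, and $q$ in unary, can the torus of side $2^{2^q}$ be tiled with $\gamma_0$ at the origin?

Take $\mathcal E$ with $\Lambda=\{0,1\}^3\cup\Gamma$ and $\Sigma=\{0,1,2\}$, and let $m=2q+2$. We describe a concept $F$. Depths are measured from the point at which $F$ is evaluated.

An element has *stage* $k$, for $0\le k\le q$, if it is reached in $k+1$ steps with all tags $0$. In a tag word such as $1^*a$ or $02^*a$, the starred run extends to depth $q+2$, and $a\in\{0,1\}^q$ is an *address*.

The condition $\mathrm{Eq}(\sigma,\sigma')$ says that every path with 1-tags $\sigma$ and 2-tags $\sigma'$ ends in an element whose two labels agree. An element of stage $k$ is a *twin* if it satisfies, for all $a$,

- $\mathrm{Eq}(1^*a,1^*a)$;
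- if $k<q$, also $\mathrm{Eq}(02^*a,1^*a)$ and $\mathrm{Eq}(1^*a,02^*a)$.

The *$i$-content* of an element maps $a$ to the $i$-label found at the end of paths with $i$-tags $1^*a$. We read a content with values in $\{0,1\}^3$ as three $2^q$-bit numbers $(X,Y,C)$. The concept $F$ says:

- **(F1)** Every element of depth $1,\dots,m$ satisfies some $C_\alpha$. Every element of depth less than $m$ has, for each $t$, a successor with tags $(t,t)$.
- **(F2)** For each $\ell\in\{0,1\}^3$, there is a twin of stage $0$ with constant content $\ell$.
- **(F3)** Every element of stage $k<q$ has a successor which is a twin of stage $k+1$, satisfies $\mathrm{Eq}(2^*a,1^*a)$ whenever $a_{k+1}=0$, and satisfies $\mathrm{Eq}(1^*a,2^*a)$ whenever $a_{k+1}=1$.
- **(F4)** At stage $q$, the two labels are tiles $\gamma,\gamma'$. With contents $(X,Y,C)$ and $(X',Y',C')$:
  - if $(X,Y)=(X',Y')$, then $\gamma=\gamma'$;
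  - if $X=Y=0$, then $\gamma=\gamma_0$;
  - if $C'=C$, $C(0)=1$, $C'(a+1)=C(a)\wedge X(a)$ for all $a<2^q-1$, $X'=X\oplus C$ and $Y'=Y$, then $(\gamma,\gamma')\in H$;
  - the same holds with $X,Y$ interchanged and $V$ in place of $H$.

Each statement about contents is written as a universal statement on paths with tags $1^*a$ and $1^*a'$, where $a'=a$, $a'=a+1$, or $a=a'=0$. Each of these relations is a union of at most $q$ position-wise patterns. Hence $F$ has polynomial size.

We write $F$ in negation normal form and replace each $\neg C_\alpha$ by the disjunction of the other letter concepts. This keeps its meaning wherever letters are unique, and makes $F$ free of negation. Let
$$\mathcal T=\mathcal E\cup\{\top\sqsubseteq\exists r.\top,\ F\sqsubseteq U_1\sqcup U_2\}.$$

*From a violating graft to a tiling.* Suppose that a graft of models $\mathfrak I,\mathfrak K$ violates $\mathcal T$. By Lemma 2.2, it has an element $p$ in $F$ and outside $U_1,U_2$.

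The projections from the graft to $\mathfrak I$, and from $\mathfrak I\times\mathfrak K$ to $\mathfrak K$, preserve concept names and edges. They also lift edges, since every element has a successor. So they preserve $F$. It follows that $p$ is a pair $(x,y)$ whose coordinates both lie in $U_1\sqcup U_2$. By symmetry, assume that $x$ lies outside $U_1$. Then $y$ lies outside $U_2$.

By (E2), (E3) and (F1), the 1-label and 1-tag of a pair of depth $1,\dots,m$ are those of its first coordinate. Its 2-label and 2-tag are those of its second coordinate. Consequently, a twin has a well-defined content, common to both coordinates. Every successor with tag $0$ of either coordinate displays this content along $2^*a$.

Let $(x_1,y_1)$ and $(x_2,y_2)$ be twins of stage $k<q$, with contents $\varphi$ and $\psi$. Applied to $(x_1,y_2)$, (F3) yields a twin whose content is $\varphi$ where $a_{k+1}=0$ and $\psi$ where $a_{k+1}=1$. Starting from (F2), every function from addresses to $\{0,1\}^3$ is thus the content of a twin of stage $q$.

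Now apply (F4) to pairs formed from the coordinates of two such twins. It shows that the tile of a twin depends only on $(X,Y)$. Choosing $C$ to be the carries for adding $1$ shows that these tiles form a tiling.

*From a tiling to a violating product.* Take the tree of all finite sequences of pairs $(t,\varphi)$, where $t$ is a tag and $\varphi:\{0,1\}^q\to\{0,1\}^3$. Write $\varphi_k$ for the function in position $k+1$. Label a sequence

- with the tile at $(X,Y)$, if its tags are $0^{q+1}$ and $\varphi_q=(X,Y,C)$;
- with $\varphi_k(a)$, if its tags are $0^{k+1}1^*a$ and $0\le k\le q$;
- with $\varphi_{k-1}(a)$, if its tags are $0^{k+1}2^*a$ and $1\le k\le q$;
- arbitrarily otherwise.

Interpret concept names on two copies of this tree as for the routes in Lemma 3.6. Both copies are models of $\mathcal T$. The root of their product satisfies $F$, but neither $U_1$ nor $U_2$. This product is a tight cover of a forest.

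By Theorem 4.1, $\mathcal T$ has a subsumption rewriting in $\mathcal{EL}$ if there is no tiling, and has none in any of our logics otherwise. □

**Remark 4.3.** The same proof shows that preservation of $\mathcal{ALC}$-TBoxes under binary products is coN2EXPTIME-complete. The coNEXPTIME bound stated in [10] and [11, Corollary 6.2.21] is therefore incorrect. The estimate in [11, Proposition 6.2.16] bounds the partners of an element by the out-degree of a single node. In fact all nodes of the same depth can be partners, and their number can square at every step. The decidability of equivalent $\mathcal{ALC}$-to-$\mathcal{EL}$ rewritability in elementary time is unaffected.

# 5. Conclusion

Covers characterise the $\mathcal{ALC}$-TBoxes which $\mathcal{EL}$, Horn-$\mathcal{ALC}$ and Horn-$\mathcal{ALCI}$ can express with fresh symbols. Although Definition 1.1 admits arbitrary expansions, it is always enough to name finitely many concepts of the source logic.

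The $\mathcal{ALC}$-to-$\mathcal{EL}$ problem of [11] is thus decidable. Unlike equivalent rewritability and subsumption rewritability, between which it lies, it is not elementary.

Three questions remain open here:

1. Is rewritability from $\mathcal{ALCI}$ to Horn-$\mathcal{ALCI}$ decidable?
2. What changes for targets with role inclusions?
3. What is the exact complexity of subsumption rewritability in Horn-$\mathcal{ALC}$?
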